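# Sharp bounds for mediation under mediator-outcome confounding are uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** When mediator-outcome confounding prevents identification of direct and indirect effects, one would like to report the narrowest bounds allowed by the data and a causal diagram. For categorical variables these sharp bounds can always be computed. We prove that they cannot be computed, or even roughly approximated, once two measured covariates are continuous. For one fixed diagram with a randomized exposure, no algorithm distinguishes distributions at which the natural direct effect is essentially identified from distributions at which its bounds are essentially vacuous. The same is true of an ordinary treatment effect, and of the natural direct effect under measured exposure-induced confounding. In the worst case, no computable sensitivity bound improves on the bounding factor of Ding and VanderWeele. In contrast, when continuous exposure-induced confounders form a single time-ordered sequence, we obtain the sharp bounds by a backward recursion.

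**Keywords:** Bounding factor; Causal diagram; Natural direct effect; Partial identification; Undecidability.

## 1 Introduction

Natural direct and indirect effects (Robins and Greenland, 1992; Pearl, 2001) are generally not identified when the mediator and the outcome have common causes that are unmeasured or affected by the exposure. A large literature therefore seeks bounds. For unmeasured confounding, Sjölander (2009) gave bounds without sensitivity parameters. Ding and VanderWeele (2016) gave a two-parameter bound for variables of any type, which Sjölander and Waernbaum (2024) improved. For exposure-induced confounding at one time point, sharp bounds solve a transport problem (Miles et al., 2017; Levis and Bonvini, 2026). Each of these results concerns a particular diagram. The broader aim, going back to Balke and Pearl (1997), is a method that accepts whatever diagram the investigator believes and returns the sharp bounds. Such a method exists for categorical variables (Zhang et al., 2022; Duarte et al., 2024), although the problem is NP-hard (Zaffalon et al., 2024). For continuous variables there are numerical methods (Kilbertus et al., 2020; Zhu et al., 2026) and consistency theorems under Lipschitz restrictions (Tan et al., 2024), but no general method with a guarantee. Polson et al. (2026) ask how hard the problem is, suggesting that its quantum version is undecidable while its classical version may be easier.

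We show that no general method exists. One fixed diagram with two continuous covariates suffices, the observed distribution may be known exactly, and even the crudest approximation is impossible. We also give the sharp bounds for time-varying mediators and continuous confounders, a setting in which non-identification has led to other estimands (VanderWeele and Tchetgen Tchetgen, 2017).

The impossibility proofs use the theorem of Ji et al. (2020) that the quantum value of a two-player game is uncomputable. Our contribution is to show that this value governs confounding bias in an entirely classical causal model. Earlier undecidability results near this subject concern different questions, such as implications among conditional independence statements (Li, 2023) and compatibility with quantum causal models (see Wolfe et al., 2021).

## 2 Notation and Framework for Sharp Bounds

Throughout, $A$ is a randomized binary exposure, $M$ is a mediator and $Y$ is an outcome, binary except in Section 5. We write $C$ for measured baseline covariates and $U$ for unmeasured ones.

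A *diagram* is a directed acyclic graph. A *model* for the diagram expresses each variable as a measurable function of its parents and its own error, with all errors independent (Pearl, 2009). Each measured variable has a stated state space, in which its potential values also lie. Unmeasured variables and errors may take values in any standard Borel space.

Let $M_a$ and $Y_{am}$ be the potential mediator and outcome, and put
$$
\theta=\operatorname{pr}(Y_{1M_0}=1).
$$
The natural direct and indirect effects on the risk difference scale, and the direct effect on the risk ratio scale, are
$$
\mathrm{NDE}_{\mathrm{RD}}=\theta-\operatorname{pr}(Y=1\mid A=0),\qquad
\mathrm{NIE}_{\mathrm{RD}}=\operatorname{pr}(Y=1\mid A=1)-\theta,
$$
$$
\mathrm{NDE}_{\mathrm{RR}}=\theta/\operatorname{pr}(Y=1\mid A=0).
$$
Bounding any of them is equivalent to bounding $\theta$. A law $P$ of the measured variables is *compatible* with the diagram if some model induces it. The *identified set* $\Theta(P)$ is the set of values of $\theta$ over all such models, and its infimum and supremum are the *sharp bounds*.

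To discuss algorithms we need laws with finite descriptions. In a *positive histogram law*, each variable is categorical or ranges over a unit cube divided into finitely many boxes with rational corners. Categories and boxes are both called cells. The joint density is a positive rational constant on each product of cells. The cells and their probabilities form the input to an algorithm, so the number of categories may vary from input to input. We place no limit on running time.

## 3 Partial Identification of Natural Direct and Indirect Effects

We recall two known results. First, when all measured variables are categorical, the unmeasured variables may be taken to have finitely many values, with an explicit bound on their number. The sharp bounds then solve a polynomial program and can be computed to any accuracy (Zhang et al., 2022; Duarte et al., 2024).

Second, suppose that $(C,U)$ are unaffected by the exposure and control all confounding. Ding and VanderWeele (2016) introduced the sensitivity parameters
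$$
\mathrm{RR}_{AU\mid c}=\max_m\sup_u\frac{\operatorname{pr}(u\mid A=1,m,c)}{\operatorname{pr}(u\mid A=0,m,c)},\qquad
\mathrm{RR}_{UY\mid c}=\max_m\sup_{u,u'}\frac{\operatorname{pr}(Y_{1m}=1\mid c,u)}{\operatorname{pr}(Y_{1m}=1\mid c,u')}.
$$
For general $U$ the first ratio is a Radon–Nikodym derivative. We write the second with potential outcomes so that it is defined for every $u$. If the two parameters are at most $\Gamma$ and $\Delta$ for all $c$, their bound, averaged over $C$, is
$$
\theta\ \ge\ \theta^{\mathrm{obs}}/\mathrm{BF},\qquad \mathrm{BF}=\frac{\Gamma\Delta}{\Gamma+\Delta-1},\tag{1}
$$
where $\theta^{\mathrm{obs}}=E\{\sum_m\operatorname{pr}(Y=1\mid A=1,m,C)\operatorname{pr}(m\mid A=0,C)\}$.

The bound (1) makes no use of the causal structure among the covariates. Knowing that structure can narrow the identified set, sometimes almost to a point. We now ask whether this gain can be calculated.

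## 4 Sharp Bounds With Continuous Confounders

### 4.1 Unmeasured Mediator-Outcome Confounding

Diagram 1 has measured baseline covariates $C=(C_1,C_2,X_1,X_2,R)$, unmeasured baseline covariates $U=(U_1,U_2,U_3)$, and an intermediate outcome $W$ measured after the mediator. The covariates $X_1$ and $X_2$ take values in $[0,1]$. The other measured variables are categorical, and $A$, $M$ and $Y$ are binary.

| Variable | Parents |
|---|---|
| $A,\ C_1,\ U_1,\ U_2,\ U_3$ | none |
| $C_2$ | $C_1$ |
| $X_1$ | $C_1,\ U_1$ |
| $X_2$ | $C_2,\ U_2$ |
| $R$ | $U_1,\ U_2,\ U_3$ |
| $M$ | $A,\ U_3$ |
| $W$ | $A,\ M,\ X_1,\ X_2,\ U_3$ |
| $Y$ | $A,\ M,\ W,\ C_1,\ C_2,\ R$ |

*Diagram 1. Unmeasured mediator-outcome confounding.*

Every model for this diagram satisfies the independence assumptions of Ding and VanderWeele (2016). Recall that no algorithm decides whether a Turing machine halts on the empty input, and that no algorithm lists exactly the machines that do not halt.

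**Theorem 1.** Fix a rational $\varepsilon\in(0,1/4)$. There is an algorithm that converts any Turing machine $\mathcal T$ into a positive histogram law $P_{\mathcal T}$, compatible with Diagram 1 and satisfying $\operatorname{pr}(Y=1\mid A,M,C)=1/2$, such that:

(a) if $\mathcal T$ does not halt, then $\Theta(P_{\mathcal T})\subseteq[1/2-\varepsilon,\,1/2+\varepsilon]$;

(b) if $\mathcal T$ halts, then $\Theta(P_{\mathcal T})\supseteq[\varepsilon,\,1-\varepsilon]$.

Both statements also hold for the identified set of $\operatorname{pr}(Y_{11}=1)$.

At these laws the direct and indirect effects on the risk difference scale necessarily lie in $[-1/2,1/2]$. In case (a) both are within $\varepsilon$ of zero. In case (b) almost every value in that range is possible. No algorithm can tell the cases apart, so none computes the sharp bounds with a fixed error smaller than $1/4$.

The last assertion of the theorem concerns a single intervention and involves no cross-world quantity. Within the arm $A=1$, it is the risk under a confounded binary treatment $M$. Deleting $A$ from the diagram therefore gives the same impossibility for treatment effects in observational studies.

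The proof starts from a simple observation. The covariate $X_1$ can be uniform at every level of $C_1$ while being a $C_1$-dependent rearrangement of $U_1$. Rearrangements act as unitary operators on functions of $U_1$, and the two covariates $X_1$ and $X_2$ together supply tensor products of such operators. This is the structure of two separated quantum measurements. In the Supplementary Material we associate a law with each two-player game. The bias is at most the square root of the quantum value of the game, and it can be nearly maximal when that value is one.

### 4.2 The Bounding Factor and Computable Sensitivity Bounds

Limiting the strength of the confounding does not remove the obstacle.

**Theorem 2.** Fix rational $\Gamma,\Delta>1$ and $\varepsilon\in(0,1/4)$. There is an algorithm that converts any Turing machine $\mathcal T$ into a positive histogram law, compatible with Diagram 1 and satisfying $\operatorname{pr}(Y=1\mid A,M,C)=1/2$, such that:

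(a) if $\mathcal T$ does not halt, every model inducing the law has $|\mathrm{NDE}_{\mathrm{RR}}-1|\le\varepsilon$;

(b) if $\mathcal T$ halts, some model inducing the law has $\mathrm{RR}_{AU\mid c}\le\Gamma$ and $\mathrm{RR}_{UY\mid c}\le\Delta$ for all $c$, and $\mathrm{NDE}_{\mathrm{RR}}\le1/\mathrm{BF}+\varepsilon$.

At these laws, (1) reads $\mathrm{NDE}_{\mathrm{RR}}\ge1/\mathrm{BF}$. Consider any algorithm that returns a valid lower bound from the law, the diagram and $(\Gamma,\Delta)$. Its output is at most $1/\mathrm{BF}+\varepsilon$ for every halting machine. The same must hold for some non-halting machine, since otherwise the output would decide halting. At that law the algorithm does essentially no better than (1), although the true bias is at most $\varepsilon$. In this worst-case sense the bounding factor is the best computable sensitivity bound.

### 4.3 Confidence Intervals and Discretization

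In the next two results, the diagram is Diagram 1 and $\varepsilon$ is as in Theorem 1.

**Corollary 1.** Let $\alpha\in[0,1)$ be rational. Consider an algorithm, possibly randomized, that receives a positive histogram law and access to the digits of an independent sample of size $n$ from it, and almost surely returns an interval $[\ell_n,u_n]$ with rational endpoints. Suppose that the interval covers $\theta$ with probability at least $1-\alpha$, for every $n$ and every model with a positive histogram law. Then there is a compatible law $P$ with $\Theta(P)\subseteq[1/2-\varepsilon,1/2+\varepsilon]$ at which
$$
\operatorname{pr}(\ell_n\le\varepsilon)\ge1-\alpha,\qquad \operatorname{pr}(u_n\ge1-\varepsilon)\ge1-\alpha\qquad\text{for every }n.
$$

Thus every computable, valid procedure stays almost uninformative, at all sample sizes, at some law where the effect is almost identified.

A common alternative is to group continuous variables and use a method for categorical data. Let $\Theta_b(P)$ be the identified set obtained by replacing $X_1$ and $X_2$ with the indices of $b$ equal bins and keeping the same diagram.

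**Corollary 2.** For any algorithm that chooses a number of bins $b(P)$, there is a positive histogram law $P$ with
$$
\Theta(P)\supseteq[\varepsilon,1-\varepsilon],\qquad \Theta_{b(P)}(P)\subseteq[1/2-2\varepsilon,\,1/2+2\varepsilon].
$$

Grouping can therefore suggest near identification when almost nothing is known, and no computable choice of the number of bins prevents this.

### 4.4 Exposure-Induced Mediator-Outcome Confounding

The impossibility persists when every confounder is measured. Diagram 2 has three confounders affected by the exposure, also called recanting witnesses (Avin et al., 2005). The variables $L_1$ and $L_2$ take values in $[0,1]$, and the others are categorical.

| Variable | Parents |
|---|---|
| $A,\ C_1$ | none |
| $C_2$ | $C_1$ |
| $L_1$ | $A,\ C_1$ |
| $L_2$ | $A,\ C_2$ |
| $L_3$ | $A,\ L_1,\ L_2$ |
| $M$ | $A,\ L_3$ |
| $Y$ | $A,\ M,\ L_3,\ C_1,\ C_2$ |

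*Diagram 2. Exposure-induced confounding with no unmeasured variables.*

**Theorem 3.** Fix a rational $\varepsilon\in(0,1/4)$. There is an algorithm that converts any Turing machine $\mathcal T$ into a finite list of positive histogram laws, each compatible with Diagram 2, such that:

(a) if $\mathcal T$ does not halt, then $\Theta(P)\subseteq[1/2-\varepsilon,1/2+\varepsilon]$ for every $P$ in the list;

(b) if $\mathcal T$ halts, then $\sup\Theta(P)\ge1-\varepsilon$ for some $P$ in the list.

Again no algorithm computes the sharp upper bound with a fixed error smaller than $1/4$. This conclusion is stable. By Lemma A.4, changing each conditional law in Diagram 2 by at most $\delta$ in total variation, while preserving positivity, moves the sharp bounds by at most $16\delta$. It therefore does not depend on exact uniformity or on exact independences beyond those implied by the diagram.

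### 4.5 Bounding Natural Effects With Time-Varying Confounders

In Diagram 2 the continuous confounders act in parallel. When they act in sequence, the problem has an exact solution.

Let the variables be ordered as $A,C,L_1,M_1,\ldots,L_T,M_T,Y$, with no unmeasured variables. The mediator is the trajectory $(M_1,\ldots,M_T)$. Thus $\theta$ is the risk under $A=1$ with every $M_t$ held at the value it would take under $A=0$. Call a diagram *sequential* if it respects this order, $A$ and $C$ are parents of $L_1$, and $L_{t-1}$ and $M_{t-1}$ are parents of $L_t$ for $t\ge2$. Any other arrow among these variables, except an arrow into $C$, may be present or absent.

For a histogram law, let $\sigma_t=(c,l_1,l_1',m_1,\ldots,l_t,l_t',m_t)$ be a sequence of cells. Unprimed cells refer to $A=0$ and primed cells to $A=1$, and bars denote histories. Set
$$
\Phi_{T+1}(\sigma_T)=\operatorname{pr}(Y=1\mid A=1,c,\bar l'_T,\bar m_T)
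$$
and, for $t=T,\ldots,1$,
$$
\Phi_t(\sigma_{t-1})=\max_\kappa\sum_{l_t,l_t'}\kappa(l_t,l_t')\sum_{m_t}\operatorname{pr}(m_t\mid A=0,c,\bar l_t,\bar m_{t-1})\,\Phi_{t+1}(\sigma_t).\tag{2}
$$
The maximum is over joint distributions $\kappa$ with margins
$$
\operatorname{pr}(l_t\mid A=0,c,\bar l_{t-1},\bar m_{t-1}),\qquad \operatorname{pr}(l'_t\mid A=1,c,\bar l'_{t-1},\bar m_{t-1}).
$$
Put $\theta^+=\sum_c\operatorname{pr}(c)\Phi_1(c)$, and define $\theta^-$ in the same way with minima.

**Theorem 4.** Suppose that the diagram is sequential and that $L_1,\ldots,L_{T-1}$ are continuous. For every compatible positive histogram law,
$$
\Theta(P)=[\theta^-,\theta^+].
$$
For a compatible law with a positive continuous density on a product of unit cubes and finite sets, the sharp bounds are the limits of $\theta^-$ and $\theta^+$ along compatible positive histogram laws whose conditional densities converge uniformly to those of $P$.

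Each step of (2) is a finite linear program. For $T=1$ it is the program of Miles et al. (2017) and Levis and Bonvini (2026), and in general it is the dynamic program of bicausal transport (Pflug and Pichler, 2012; Backhoff et al., 2017). The substance of Theorem 4 is attainment. The optimal $\kappa$ depends on the histories under both exposure levels, whereas a structural function sees only its own parents under one of them.

Adding the arrows $C_2\to L_1$ and $L_1\to L_2$ makes Diagram 2 sequential, with $C=(C_1,C_2)$ and with $M_1$ and $M_2$ constant. These two arrows separate an uncomputable problem from one solved by linear programming.

## 5 Illustration

A small example shows the mechanism. Take Diagram 2 with real-valued $L_3$, $M$ and $Y$. In the observed law, let $A$, $C_1$ and $C_2$ be fair binary variables, let $L_1$ and $L_2$ be uniform, and let $L_3$ be standard normal, all six being independent. Let $M$ equal $L_3$ plus independent standard normal noise, and let
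$$
E(Y\mid A,M,L_3,C_1,C_2)=A\{0.6+(-1)^{C_1C_2}L_3M\}.
$$
The variables $L_1$ and $L_2$ appear irrelevant, since each is independent of all the other variables. Nevertheless, Appendix C shows that the sharp bounds on the natural direct effect $E(Y_{1M_0})-E(Y_0)$ depend on how they are recorded.

| Analysis | Sharp bounds |
|---|---|
| $L_1$ and $L_2$ split at their medians | $0.6\pm1/2=[0.10,\ 1.10]$ |
| $L_1$ and $L_2$ continuous | $0.6\pm1/\sqrt2\approx[-0.11,\ 1.31]$ |

The grouped analysis concludes that the direct effect is positive, while the correct analysis cannot exclude zero. The half-widths $1/2$ and $1/\sqrt2$ are the classical and quantum limits in the Bell inequality of Clauser et al. (1969), the second due to Tsirelson (1980).

## 6 Discussion

Sharp bounds for continuous variables cannot be automated in the way that they have been for categorical variables. A general method must accept conservative bounds such as (1), restrict the diagram as in Theorem 4, or restrict the structural functions. Assumptions of the last kind, such as the Lipschitz conditions of Tan et al. (2024), cannot simply be removed by a better algorithm with guaranteed accuracy.

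Theorems 1–3 are worst-case statements. The laws that we construct are artificial and have many categories, and we do not claim that typical applications are as hard. The theorems also leave room for estimators that converge without a guarantee at any finite stage. Finally, we have not classified all diagrams. A graphical criterion for computability of sharp bounds, extending Theorem 4, remains open.

---

# Supplementary Material

Appendix A gives four lemmas, of which Lemmas A.2 and A.3 contain the main construction. Appendix B proves the results in Section 4. Appendix C derives the bounds in Section 5.

## Appendix A Lemmas

### A.1 Two-Player Games

A *game* consists of a finite question set $Q$, a rational distribution $\pi$ on $Q^2$, an answer set $\mathbb F=\{0,1\}^k$, and winning sets $D_{qr}\subseteq\mathbb F^2$ for $(q,r)\in Q^2$. Its *quantum value* is
$$
\omega=\sup\sum_{q,r}\pi(q,r)\sum_{(i,j)\in D_{qr}}\big\langle\psi,(\Pi^q_i\otimes\Pi'^{\,r}_j)\psi\big\rangle.\tag{A.1}
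$$
The supremum is over finite-dimensional complex Hilbert spaces $\mathcal H$ and $\mathcal H'$, unit vectors $\psi\in\mathcal H\otimes\mathcal H'$, and orthogonal projections with $\sum_i\Pi_i^q=I$ and $\sum_j\Pi'^{\,r}_j=I$ for all $q,r$.

The value is unchanged if we allow infinite-dimensional spaces and arbitrary positive operators whose sums are at most $I$. Indeed, assigning the deficit to one answer can only increase (A.1). Approximating $\psi$ by a finite sum of product vectors and compressing the operators reduces the problem to finite dimension. Naimark's dilation theorem then replaces the operators by projections.

We use two known theorems.

* Ji et al. (2020): there is an algorithm that converts a Turing machine into a game with $\omega=1$ if the machine halts and $\omega\le1/2$ otherwise.
* Yuen (2016, Theorem 1): for a game with $\omega<1$, the game in which $n\ge2$ independent copies are played at once and all must be won has quantum value at most $c_0k\log n/\{(1-\omega)^{17}n^{1/4}\}$, where $c_0$ is a universal constant.

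**Lemma A.1.** For each rational $\eta\in(0,1)$, there is an algorithm that converts a Turing machine into a game with $\pi>0$ everywhere, such that $\omega=1$ if the machine halts and $\omega\le\eta^2$ otherwise.

*Proof.* Repetition preserves $\omega=1$. The two theorems therefore give a game whose value is $1$ or at most $\eta^2/2$ in the two cases. Declare all answers winning wherever $\pi(q,r)=0$, and then mix $\pi$ with the uniform distribution, giving the latter weight $\eta^2/2$. In the second case the new value is at most $\eta^2$. In the first case the losing probability can be made arbitrarily small at every question pair simultaneously, so the new value is $1$. ∎

### A.2 Encoding a Game in a Classical Model

Fix a game with $\pi>0$ and a rational $\eta\in(0,1/20]$. Let $S=Q\times\mathbb F$. Write an element of $S^2$ as $s=(s_1,s_2)$, with $s_1=(q,n)$ and $s_2=(r,n')$, and define
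$$
\mu(s)=4^{-k}\pi(q,r),\qquad \chi_{ij}(s)=(-1)^{n\cdot i+n'\cdot j}\quad(i,j\in\mathbb F).
$$
For fixed $(q,r)$, the functions $\chi_{ij}$ are orthonormal under the uniform distribution of $(n,n')$. We now construct two finite sets and a score, all computable from the game and $\eta$.

*The set $\mathcal R$.* Put $\delta=\eta/|S|^2$ and choose an integer $N\ge2/(\eta^2\delta)$. Let $|\cdot|$ denote the Euclidean norm on $\mathbb R^N$. If $g$ is normal with mean zero and covariance $I_N/N$, Chebyshev's inequality for $|g|^2$ gives
$$
\operatorname{pr}\big(\big||g|-1\big|>\eta\big)\le\delta.\tag{A.2}
$$
Divide the real line into intervals of equal probability under the normal law with mean zero and variance $1/N$. Use enough intervals that each one meeting $[-2,2]$ has length at most $\eta/\sqrt N$. Let $\mathcal R$ be the resulting finite set of boxes in $\mathbb R^N$, and let $[g]$ be the box containing $g$. For the normal vector above, $[g]$ is uniform on $\mathcal R$.

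For each bounded box, take a rational point in it, project this point onto the closed unit ball, and let $v(\text{box})$ be a rational point of the ball within $\eta$ of the projection. Put $v=0$ for unbounded boxes. Then
$$
|v([g])-g|\le3\eta\quad\text{whenever }\big||g|-1\big|\le\eta.\tag{A.3}
$$

*The set $\Omega$.* Let $\mathcal E$ be the linear space of arrays $w:S^2\to\mathbb R^N$ of the form
$$
w(s)=\sum_{(i,j)\in D_{qr}}\chi_{ij}(s)\,w_{qrij},\qquad w_{qrij}\in\mathbb R^N.\tag{A.4}
$$
Choose an integer $J\ge4^k\sqrt N/\eta$. Let $\Omega$ consist of the arrays in $\mathcal E$ with coefficients in $J^{-1}\mathbb Z^N$ and with $|w(s)|\le1$ for all $s$. Parseval's identity gives $|w_{qrij}|\le1$, so $\Omega$ is finite. It contains $0$ and is closed under $w\mapsto-w$. By rounding coefficients, any array in $\mathcal E$ whose entries have norm at most $1-\eta$ is within $\eta$, at every $s$, of an element of $\Omega$.

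*The score.* For $s\in S^2$, $R\in\mathcal R$ and $w\in\Omega$, define
$$
h(s,R,w)=\langle v(R),w(s)\rangle.
$$
It is rational, lies in $[-1,1]$, and is odd in $w$.

A *scheme* consists of independent random elements $(C_1,C_2)$, $\xi_1$, $\xi_2$ and $Z$, with $(C_1,C_2)$ distributed as $\mu$, together with the following variables.

1. For $i=1,2$, a pair $(V_i,X_i)$ that is a function of $(C_i,\xi_i)$. Given $C_i$, the variable $X_i$ is uniform on $[0,1]$, and the law of $V_i$ does not depend on $C_i$.
2. A variable $R\in\mathcal R$ that is a function of $(V_1,V_2,Z)$.
3. A variable $W\in\Omega$ that is a function of $(X_1,X_2,Z)$.

The score of the scheme is the random variable $H=h\{(C_1,C_2),R,W\}$.

**Lemma A.2.** Every scheme satisfies $|E(H)|\le\omega^{1/2}$.

*Proof.* Since $Z$ is independent of the other basic elements, it suffices to prove the bound with $Z$ fixed. Let $\mathcal H_i$ be the $L^2$ space of the law of $V_i$. Define $K_{s_1}:\mathcal H_1\to L^2[0,1]$ by
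$$
(K_{s_1}\varphi)(x)=E\{\varphi(V_1)\mid C_1=s_1,\ X_1=x\},
$$
and define $K'_{s_2}$ on $\mathcal H_2$ similarly. By property 1 and Jensen's inequality, these operators are contractions.

Regard $F=v(R)$ as an element of $\mathcal H_1\otimes\mathcal H_2\otimes\mathbb R^N$. Regard each entry $W(s)$ of the array $W$ as an element of $L^2[0,1]\otimes L^2[0,1]\otimes\mathbb R^N$. All of these have norm at most one. Given $(C_1,C_2)=s$, the pairs $(V_1,X_1)$ and $(V_2,X_2)$ are independent, so
$$
E\{H\mid(C_1,C_2)=s\}=\big\langle(K_{s_1}\otimes K'_{s_2})F,\ W(s)\big\rangle.\tag{A.5}
$$
Here the operators act trivially on $\mathbb R^N$. The identity is immediate for product functions and extends by linearity and continuity.

Put
$$
G^q_i=2^{-k}\sum_n(-1)^{n\cdot i}K_{(q,n)},\qquad G'^{\,r}_j=2^{-k}\sum_{n'}(-1)^{n'\cdot j}K'_{(r,n')}.
$$
Expand $W(s)$ as in (A.4) and average (A.5) over $s$. This gives
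$$
E(H)=\sum_{q,r}\pi(q,r)\sum_{(i,j)\in D_{qr}}\big\langle(G^q_i\otimes G'^{\,r}_j)F,\ W_{qrij}\big\rangle.
$$
For each $(q,r)$, Parseval's identity gives $\sum_{i,j}\|W_{qrij}\|^2=4^{-k}\sum_{n,n'}\|W(s)\|^2\le1$. By the Cauchy–Schwarz inequality,
$$
\{E(H)\}^2\le\sum_{q,r}\pi(q,r)\sum_{(i,j)\in D_{qr}}\big\langle F,(\Pi^q_i\otimes\Pi'^{\,r}_j)F\big\rangle,\tag{A.6}
$$
where $\Pi^q_i=(G^q_i)^*G^q_i$ and $\Pi'^{\,r}_j=(G'^{\,r}_j)^*G'^{\,r}_j$ are positive operators. Orthogonality of the characters gives
$$
\sum_i\Pi^q_i=2^{-k}\sum_nK_{(q,n)}^*K_{(q,n)}\le I,
$$
and likewise for $\Pi'$. Absorb $\mathbb R^N$ into $\mathcal H_2$ and complexify. By the remarks following (A.1), the right side of (A.6) is at most $\omega\|F\|^2\le\omega$. ∎

The Fourier passage between measurements and unitaries, used above and in the next proof, is standard in work on Tsirelson's problem (Junge et al., 2011; Fritz, 2012). The next proof also uses masking by a random group element, as in Kilian (1988), and a random projection, as in Johnson and Lindenstrauss (1984).

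**Lemma A.3.** If $\omega=1$, there is a scheme with the following properties:

(i) $V_i=\xi_i$ is uniform on $[0,1]$ for $i=1,2$;

(ii) $R$ is uniform on $\mathcal R$, and each of $R$ and $W$ is independent of $(C_1,C_2,V_1,V_2)$;

(iii) $H\ge0$ always, and $E(H)\ge1-14\eta$.

*Proof.* Since $\omega=1$ and $\pi>0$, we can choose $\psi$ and projections in (A.1) whose losing probability is at most $\eta^2\delta$ at every question pair. Define
$$
O_{(q,n)}=\sum_i(-1)^{n\cdot i}\Pi^q_i,\qquad O'_{(r,n')}=\sum_j(-1)^{n'\cdot j}\Pi'^{\,r}_j.
$$
These operators are unitary, and their squares are the identity. Put
$$
\psi_s=(O_{s_1}\otimes O'_{s_2})\psi,\qquad \zeta_s=\sum_{(i,j)\in D_{qr}}\chi_{ij}(s)\,(\Pi^q_i\otimes\Pi'^{\,r}_j)\psi.
$$
Then $\psi_s$ is a unit vector, and it equals the same sum as $\zeta_s$ taken over all $(i,j)$. The terms of this sum are orthogonal. Hence $\|\psi_s-\zeta_s\|^2$ is the losing probability at $(q,r)$, which is at most $\eta^2\delta$.

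A unitary group with Haar measure is Borel isomorphic, as a probability space, to $[0,1]$ with Lebesgue measure (Kechris, 1995, Theorem 17.41). We may therefore treat $V_1,X_1$ as unitary operators on $\mathcal H$, and $V_2,X_2$ as unitary operators on $\mathcal H'$. Let $V_1$ and $V_2$ be independent and Haar distributed, and set
$$
X_1=V_1O_{C_1},\qquad X_2=V_2O'_{C_2}.
$$
Property 1 of a scheme follows from the invariance of Haar measure.

View $\mathcal H\otimes\mathcal H'$ as a real Euclidean space. Let $Z$ be a real-linear map from it to $\mathbb R^N$ whose matrix entries are independent normal variables with mean zero and variance $1/N$. Define
$$
R=\big[Z(V_1\otimes V_2)\psi\big],\qquad g_s=Z(X_1\otimes X_2)\psi_s\quad(s\in S^2).
$$
Let $W$ be the first element of $\Omega$, in a fixed ordering, that maximizes
$$
\min_{s\in S^2}\ \big\langle v([g_s]),\,w(s)\big\rangle.\tag{A.7}
$$
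Then $R$ is a function of $(V_1,V_2,Z)$ and $W$ is a function of $(X_1,X_2,Z)$, so we have a scheme satisfying (i). The law of $Z$ is invariant under composition with an orthogonal map. Thus, given $(C_1,C_2,V_1,V_2)$, the box $R$ is uniform and the array $(g_s)$ has a fixed law. This proves (ii).

At the realized value $s=(C_1,C_2)$ we have $(X_1\otimes X_2)\psi_s=(V_1\otimes V_2)\psi$, so $R=[g_s]$. Consequently $H$ is at least the maximum of (A.7) over $\Omega$. Since $0\in\Omega$, this gives $H\ge0$.

For the lower bound on the mean, put $z_s=Z(X_1\otimes X_2)\zeta_s$. The array $(z_s)$ belongs to $\mathcal E$, and $E|z_s-g_s|^2\le\eta^2\delta$. By (A.2), Markov's inequality and a union bound, with probability at least $1-2\eta$ we have
$$
\big||g_s|-1\big|\le\eta,\qquad|z_s-g_s|\le\eta\qquad\text{for all }s.
$$
On this event the entries of $(1-3\eta)z$ have norm at most $(1-3\eta)(1+2\eta)\le1-\eta$. So some $w\in\Omega$ is within $\eta$ of that array at every $s$, and
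$$
|w(s)-g_s|\le\eta+\eta+3\eta(1+2\eta)\le6\eta.
$$
Using (A.3), we obtain for every $s$
$$
\begin{aligned}
\langle v([g_s]),w(s)\rangle&\ge|g_s|^2-|g_s|\,|w(s)-g_s|-|v([g_s])-g_s|\\
&\ge1-2\eta-6\eta(1+\eta)-3\eta\ \ge\ 1-12\eta.
\end{aligned}
$$
Therefore $E(H)\ge(1-2\eta)(1-12\eta)\ge1-14\eta$. ∎

The dimensions of $\mathcal H$ and $\mathcal H'$ are unknown, but $N$, $\mathcal R$, $\Omega$ and $h$ do not depend on them. They are absorbed by the continuous variables.

### A.3 Stability Without Unmeasured Variables

**Lemma A.4.** Consider a diagram with no unmeasured variables, and two compatible laws with positive densities. Suppose that their conditional laws for the $j$th variable given its parents are within $\delta_j$ in total variation, for all parent values. Then their sharp bounds on $\theta$ differ by at most $2\sum_j\delta_j$.

*Proof.* Let $p_j$ and $p_j'$ be the two conditional densities, and take a model for the first law. Its $j$th structural function has density $p_j$ at almost every parent value.

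Evaluating $Y_{1M_0}$ takes two passes through the diagram: one with $A=0$, and one with $A=1$ and the mediators copied from the first pass. Each error is independent of all earlier values in both passes. By induction, the values in each pass have a joint density and so avoid the exceptional null sets. We may therefore assume, without changing $\theta$, that the structural functions have densities $p_j$ at every parent value.

Enlarge each error by independent randomness. Retain the output of the $j$th function with probability $\min(1,p'_j/p_j)$. Otherwise redraw it from the density proportional to $(p_j'-p_j)_+$. The new model induces the second law. As long as all earlier values agree in the two models, an evaluation of the $j$th variable is changed with probability at most $\delta_j$. Each variable is evaluated at most twice, so $\theta$ changes by at most $2\sum_j\delta_j$. Exchanging the two laws completes the proof. ∎

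## Appendix B Proofs of the Theorems in Section 4

For Theorems 1–3, put $\eta=\varepsilon/20$. Convert $\mathcal T$ into a game by Lemma A.1, and construct $\mu$, $\mathcal R$, $\Omega$ and $h$ as in Appendix A.2. The error of a variable $V$ is denoted by $e_V$.

**Proof of Theorems 1 and 2.** The argument uses rational constants $0<p_1<p_0<1$ and $0<\beta<1/2$, chosen at the end.

*The observed law.* Let $(A,M)$, $(C_1,C_2)$, $X_1$, $X_2$, $R$ and $W$ be independent. Let $A$ be fair and $\operatorname{pr}(M=1\mid A=a)=p_a$. Let $(C_1,C_2)$ have law $\mu$, and let $X_1,X_2,R,W$ be uniform on $[0,1]$, $[0,1]$, $\mathcal R$ and $\Omega$. Finally, set
$$
\operatorname{pr}(Y=1\mid A,M,C,W)=\tfrac12+\beta A\,h\{(C_1,C_2),R,W\}.\tag{B.1}
$$
This is a positive histogram law computable from $\mathcal T$. It is compatible with Diagram 1, through a model that ignores $U$. Since $h$ is odd in $w$ and $\Omega$ is symmetric, $\operatorname{pr}(Y=1\mid A,M,C)=1/2$.

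*The non-halting case.* Take any model inducing this law, and set
$$
V_i=U_i,\qquad\xi_i=(U_i,e_{X_i}),\qquad Z=(U_3,e_R,e_M,e_W).
$$
The potential value $W_{1M_0}$ is a function of $(X_1,X_2,Z)$, and $R$ is a function of $(V_1,V_2,Z)$. The observed law makes $X_i$ uniform given $C_i$. Hence these variables form a scheme, with $W_{1M_0}$ in the role of $W$.

Every configuration of the parents of $Y$ has positive probability, and $e_Y$ is independent of all the other errors. So (B.1) is also the probability that the structural function of $Y$ equals one, at every configuration. It follows that $\theta=1/2+\beta E(H)$, and Lemma A.2 gives
$$
|\theta-1/2|\le\beta\omega^{1/2}\le\eta/2.
$$
The same argument applies to $\operatorname{pr}(Y_{11}=1)$, using $W_{11}$. This proves part (a) of both theorems.

*The halting case.* Take the scheme of Lemma A.3, and write $W^*$ and $H^*$ for its array and score. Let $U_1=V_1$, $U_2=V_2$ and $U_3=(Z,B,\lambda)$. Here $B$ is Bernoulli with mean $p_1$, $\lambda$ is a random sign with a law to be chosen, and $Z,B,\lambda$ are independent. Generate $X_1$, $X_2$ and $R$ as in the scheme. Set
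$$
M_1=B,\qquad M_0=\max(B,B'),
$$
where $B'=e_M$ is Bernoulli with mean $(p_0-p_1)/(1-p_1)$. Let $W=\lambda W^*$ if $(A,M,B)=(1,1,0)$. Otherwise draw $W$ uniformly from $\Omega$ using $e_W$. Generate $Y$ from (B.1). All of these functions respect Diagram 1.

Without intervention, $(A,M,B)=(1,1,0)$ never occurs, so the observed $W$ is independent uniform noise. By Lemma A.3(ii), $R$ is uniform and independent of $(C_1,C_2,X_1,X_2)$. The model therefore induces the required law. Since $\operatorname{pr}(M_0=1,B=0)=p_0-p_1$ and a uniform $W$ has mean score zero,
$$
\begin{aligned}
\theta&=\tfrac12+\beta(p_0-p_1)E(\lambda)E(H^*),\\
\operatorname{pr}(Y_{11}=1)&=\tfrac12+\beta(1-p_1)E(\lambda)E(H^*).
\end{aligned}\tag{B.2}
$$

For Theorem 1, take $p_1=\eta$, $p_0=1-\eta$ and $\beta=(1-\eta)/2$. Both coefficients of $E(\lambda)$ in (B.2) are at least
$$
(1-\eta)(1-2\eta)(1-14\eta)/2\ \ge\ 1/2-\varepsilon.
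$$
Letting $E(\lambda)$ range over $[-1,1]$ proves part (b).

For Theorem 2, take $p_0=1-\eta$, $p_1=p_0/\Gamma$, $\beta=(1-1/\Delta)/2$ and $\lambda=-1$. Then
$$
\mathrm{NDE}_{\mathrm{RR}}=2\theta=1-(1-1/\Gamma)(1-1/\Delta)\,p_0E(H^*)\le1/\mathrm{BF}+15\eta,
$$
because $1-(1-1/\Gamma)(1-1/\Delta)=1/\mathrm{BF}$.

It remains to check the sensitivity parameters. The probability $\operatorname{pr}(Y_{1m}=1\mid c,u)$ equals either $1/2$ or $1/2-\beta H^*$. Since $0\le H^*\le1$, we have $\mathrm{RR}_{UY\mid c}\le1/(1-2\beta)=\Delta$.

Next, $(A,B,B')$ is independent of $C$ and the remaining components of $U$. So the ratio defining $\mathrm{RR}_{AU\mid c}$ involves only $B$. For $m=1$ it equals $p_0/p_1=\Gamma$ at $B=1$ and zero at $B=0$. For $m=0$ both conditional laws are concentrated on $B=0$, and the ratio is one. Thus $\mathrm{RR}_{AU\mid c}=\Gamma$. ∎

**Proof of Corollary 1.** Consider the machines $\mathcal T$ for which, at $P_{\mathcal T}$, some $n$ satisfies
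$$
\operatorname{pr}(\ell_n>\varepsilon)>\alpha\quad\text{or}\quad\operatorname{pr}(u_n<1-\varepsilon)>\alpha.
$$
An algorithm can list these machines. Each terminating run reads finitely many digits of the data and finitely many random bits, and the corresponding event has a computable rational probability. Enumerating the runs gives lower bounds that increase to the two probabilities displayed.

By Theorem 1(b) and the coverage assumption, the list contains no halting machine. It cannot contain every non-halting machine, because those cannot be listed. Take $P=P_{\mathcal T}$ for a non-halting machine outside the list. ∎

**Proof of Corollary 2.** Any model for the binned version of $P_{\mathcal T}$ gives a model for $P_{\mathcal T}$ with the same $\theta$: place each $X_i$ uniformly within its bin, and let $W$ use only the bins. Thus $\Theta_b(P_{\mathcal T})\subseteq\Theta(P_{\mathcal T})$. For a non-halting machine, the binned set therefore lies within $\varepsilon$ of $1/2$.

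If the corollary failed, then for every halting machine the binned set would contain a point more than $2\varepsilon$ from $1/2$. Its endpoints can be computed to within $\varepsilon/3$ by Section 3, and this would decide halting. ∎

**Proof of Theorem 3.** Compute a finite set of positive rational distributions on $\Omega$ such that every distribution on $\Omega$ is within $\eta$, in total variation, of one of them. For each member $\rho$, define a law $P_\rho$ as follows.

Let $L_3=(R,W)$, and let $A$, $(C_1,C_2)$, $L_1$, $L_2$, $R$ and $W$ be independent. The variables $A,L_1,L_2,R$ are uniform, $(C_1,C_2)$ has law $\mu$, and $W$ has law $\rho$. Let $M=R$ with probability $1-\eta$, and otherwise let $M$ be uniform on $\mathcal R$. With $\beta=(1-\eta)/2$, set
$$
\operatorname{pr}(Y=1\mid\text{all other variables})=\tfrac12+\beta A\,h\{(C_1,C_2),M,W\}.
$$
Each $P_\rho$ is a positive histogram law compatible with Diagram 2.

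Take any model for $P_\rho$, and let $L_i^a$ be the value of $L_i$ under $A=a$. For $i=1,2$ set $V_i=L_i^0$, $X_i=L_i^1$ and $\xi_i=e_{L_i}$, and let $Z=(e_{L_3},e_M)$. Both $V_i$ and $X_i$ are uniform given $C_i$. Moreover, $M_0$ is a function of $(V_1,V_2,Z)$, and the second component of $L_3^1$ is a function of $(X_1,X_2,Z)$. They therefore serve as $R$ and $W$ in a scheme. As in the preceding proof, $\theta=1/2+\beta E(H)$, and Lemma A.2 gives part (a).

Suppose that $\mathcal T$ halts. Take the scheme of Lemma A.3, with variables $R^*$ and $W^*$, and choose $\rho$ in the list within $\eta$ of the law of $W^*$. Using independent randomness, modify $W^*$ to a variable $W'$ with law $\rho$ and $\operatorname{pr}(W'\ne W^*)\le\eta$.

Define $L_i^0=V_i$ and $L_i^1=X_i$ for $i=1,2$, and include $Z$ in $e_{L_3}$. Let $L_3^0$ consist of $R^*$ and a fresh draw from $\rho$. Let $L_3^1$ consist of a fresh uniform element of $\mathcal R$ and $W'$. Generate $M$ and $Y$ from their observed conditional laws. This model respects Diagram 2, and by Lemma A.3(i)–(ii) it induces $P_\rho$.

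With probability at least $1-2\eta$, both $M_0=R^*$ and $W'=W^*$. Since $|h|\le1$,
$$
\theta\ge\tfrac12+\beta(1-14\eta-4\eta)\ge1-\varepsilon.
$$
This proves part (b). ∎

**Proof of Theorem 4.** Let $L_t^0$ and $M_t^0$ be the values under $A=0$. Let $L_t^1$ be the value under $A=1$ with the earlier mediators held at $\bar M^0_{t-1}$. As in Lemma A.4, we may assume that the structural functions have the observed conditional laws at every parent value.

*Validity.* Condition on all values generated before stage $t$ in both passes. Since $e_{L_t}$ is independent of them, the cells of $L_t^0$ and $L_t^1$ have the margins prescribed in (2). Their joint law is therefore one of the permitted $\kappa$. Given these variables as well, $M_t^0$ has its observed conditional law under $A=0$. Backward induction shows that the conditional risk is at most $\Phi_t(\sigma_{t-1})$. Hence $\theta\le\theta^+$, and similarly $\theta\ge\theta^-$.

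*Attainment.* We store the required joint distributions in the positions of the continuous variables within their cells. Related uses of nonatomic variables appear in Gunsilius (2021) and Beiglböck et al. (2022), and the masking is again that of Kilian (1988).

Choose rational maximizers $\kappa_t(\sigma_{t-1})$ in (2), and let $d$ be a common denominator of all their entries. For each $t$ and each configuration of the cells of the parents of $L_t$, fix a map from $\{1,\ldots,d\}$ to the cells of $L_t$ that carries the uniform law to the observed conditional law.

For each $\sigma=\sigma_{t-1}$, there is a permutation $\tau=\tau_t(\sigma)$ of $\{1,\ldots,d\}$ with the following property. If $i$ is uniform, the cell $l$ assigned to $i$ in the first pass and the cell $l'$ assigned to $\tau(i)$ in the second have joint law $\kappa_t(\sigma)$. To construct $\tau$, split the fibres of both maps into blocks whose sizes are the entries of $d\kappa_t(\sigma)$, and match corresponding blocks.

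Define finite groups $\mathcal G_t$ and finite sets $\Xi_t$ backward in time. Let $\mathcal G_T$ be trivial and put $\Xi_t=\{1,\ldots,d\}\times\mathcal G_t$. Let $\mathcal G_{t-1}$ be the product of copies of the permutation group of $\Xi_t$, with one copy for each cell of $M_{t-1}$. For $t<T$, split every cell of $L_t$ into $|\mathcal G_t|$ parts of equal volume, labelled by the elements of $\mathcal G_t$. Call the label the *tag* of $L_t$. The tag of $L_T$ is trivial.

Also backward in time, define permutations $g_t(\sigma)$ of $\Xi_t$ by
$$
g_t(\sigma)(i,x)=\big(\tau(i),\ \gamma x\big).
$$
Here $\gamma\in\mathcal G_t$ has $m$th component $g_{t+1}(\sigma,l,l',m)$, where $l$ and $l'$ are the cells assigned to $i$ and $\tau(i)$. For $t=T$ we take $\gamma$ to be the identity. The map is a permutation because $\tau$ is one and, for each $i$, multiplication by $\gamma$ is one.

We now specify the structural function of $L_t$. Its error contains a uniform element $e_t$ of $\Xi_t$, from which it computes a *seed* in $\Xi_t$:

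* For $t=1$, the seed is $e_1$ if $A=0$, and $g_1(c)(e_1)$ if $A=1$.
* For $t>1$, the seed is $x_m(e_t)$, where $x$ is the tag of $L_{t-1}$, $m$ is the cell of $M_{t-1}$, and $x_m$ is the $m$th component of $x$.

Given the seed $(i,x')$, draw $L_t$ uniformly from the part with tag $x'$ of the cell assigned to $i$. This rule uses only parents of $L_t$. For fixed parent values the seed is uniform, so $L_t$ has its observed conditional law. Generate the other variables from their observed conditional laws. The model then induces $P$.

We claim that, at each stage, the seed in the second pass is the image under $g_t(\sigma_{t-1})$ of the seed in the first. This holds for $t=1$ by definition. If it holds at stage $t$, the two tags of $L_t$ satisfy $x^1=\gamma x^0$. Both passes use the same mediator cell $m$, so
$$
x^1_m(e_{t+1})=g_{t+1}(\sigma_t)\{x^0_m(e_{t+1})\},
$$
which is the claim at stage $t+1$.

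The seed in the first pass is uniform given all earlier values. Hence, given those values, the cells of $(L_t^0,L_t^1)$ have law $\kappa_t(\sigma_{t-1})$. Equality holds at every step of the validity argument, and $\theta=\theta^+$. The same construction with minimizers attains $\theta^-$.

To obtain the intermediate values, let each variable independently use its structural function from the first of these models with probability $p$, and from the second otherwise. The conditional laws are unchanged, and $\theta$ is a polynomial in $p$. So every value in $[\theta^-,\theta^+]$ occurs.

Finally, a positive continuous density on a compact product space has uniformly continuous conditional densities. Each can be approximated uniformly by positive rational histograms with the same parents. Lemma A.4 then gives the last assertion, with error at most $2\sum_j\delta_j$ in the notation of that lemma. ∎

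## Appendix C Calculations for Section 5

In any model for the law in Section 5, the natural direct effect is $0.6+b$, where
$$
b=E\{(-1)^{C_1C_2}L_3^0L_3^1\}.
$$
Fix $e_{L_3}$. Regard $L_3^0$ as a function $F$ of $(L_1^0,L_2^0)$, and $L_3^1$ as a function $G$ of $(L_1^1,L_2^1)$. As in (A.5), the conditional value of $b$ is $\langle\Lambda F,G\rangle/4$, where
$$
\Lambda=K_0\otimes(K'_0+K'_1)+K_1\otimes(K'_0-K'_1)
$$
and all four operators are contractions. The parallelogram identity gives
$$
\|\Lambda F\|\le\|\{I\otimes(K'_0+K'_1)\}F\|+\|\{I\otimes(K'_0-K'_1)\}F\|\le2\sqrt2\,\|F\|.
$$
Averaging over $e_{L_3}$ and using $E\|F\|^2=E\|G\|^2=1$, we obtain $|b|\le1/\sqrt2$.

For attainment, let $L_1^0$ and $L_2^0$ be independent and uniform, and set
$$
L_1^1=L_1^0+C_1/4,\qquad L_2^1=L_2^0+(2C_2-1)/8\pmod 1.
$$
With independent standard normal variables $Z_1$ and $Z_2$ as the error of $L_3$, put
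$$
L_3=Z_1\cos\{2\pi(L_1+L_2)\}+Z_2\sin\{2\pi(L_1+L_2)\}.
$$
This reproduces the observed law, and
$$
E(L_3^0L_3^1\mid C_1,C_2)=\cos\{\pi C_1/2+\pi(2C_2-1)/4\}=(-1)^{C_1C_2}/\sqrt2.
$$
Hence $b=1/\sqrt2$. Reversing the sign of $L_3$ when $A=1$ gives $b=-1/\sqrt2$.

If $L_1$ and $L_2$ are replaced by fair binary variables, the four operators are $2\times2$ doubly stochastic matrices. They are all diagonal in the basis $(1,1)$, $(1,-1)$, with eigenvalues in $[-1,1]$. Each eigenvalue of the symmetric matrix $\Lambda$ then has the form $x_0(y_0+y_1)+x_1(y_0-y_1)$ with all four numbers in $[-1,1]$, and so has absolute value at most $2$. Thus $|b|\le1/2$, with the two endpoints attained by $L_3^1=\pm L_3^0$.
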